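\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{\bf On the Representation of the Sixth Painlev\'e Transcendents by Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We represent the sixth Painlev\'e transcendents by series which converge on the whole universal covering of $\C\setminus\{0,1\}$, for all monodromy data. The series run over the cusps of the covering. Each term is the cosine of a multiple of a critical exponent, times an explicit integral which does not depend on the solution. One formula covers the power-like, oscillatory and logarithmic transcendents. The result extends to any number of poles, where it solves the $2\times2$ Riemann--Hilbert problem for every irreducible monodromy without scalar local monodromy matrices.
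\end{abstract}

\section{Introduction}

The subject of this paper is the sixth Painlev\'e equation
\begin{multline}
y''=\frac12\Bigl[\frac1y+\frac1{y-1}+\frac1{y-x}\Bigr]y'^2-\Bigl[\frac1x+\frac1{x-1}+\frac1{y-x}\Bigr]y'\\
+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Bigl[(2\theta_\infty-1)^2-\frac{4\theta_0^2x}{y^2}+\frac{4\theta_1^2(x-1)}{(y-1)^2}+\frac{(1-4\theta_x^2)x(x-1)}{(y-x)^2}\Bigr].\tag{PVI}
\end{multline}
Its solutions are usually described locally. One finds the critical behavior at $x=0,1,\infty$, and then relates the integration constants at different points. The form of the behavior depends on the monodromy. The logarithmic solutions studied by Guzzetti \cite{Guz} are among the cases which need separate formulae.

Elliptic functions admit a description of another kind, by theta series which converge everywhere and need no distinction of cases. We give such a description for (PVI), and for the $2\times2$ Schlesinger equations with any number of poles.

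\subsection{Associated Fuchsian System}

Let $n\ge4$, $m=n-1$ and $J={\rm diag}(1,-1)$. Consider
\begin{equation}\label{sys}
\frac{d\Psi}{d\lambda}=A(\lambda)\Psi,\qquad A(\lambda)=\sum_{i=1}^m\frac{A_i}{\lambda-a_i},\qquad A_\infty:=-\sum_{i=1}^mA_i,
\end{equation}
where the $2\times2$ matrix $A_i$ has eigenvalues $\pm\theta_i$, $i=1,\dots,m,\infty$. (Our exponents $\theta$, $\sigma$ are half of those in \cite{Guz}.) With $\partial_j=\partial/\partial a_j$, the Schlesinger equations and the tau function are given by
$$
\partial_jA_i=\frac{[A_j,A_i]}{a_j-a_i}\ \ (i\ne j),\quad \partial_jA_\infty=0,\qquad
\partial_j\ln\tau=H_j:=\sum_{i\ne j}\frac{\tr A_iA_j}{a_j-a_i}.
$$
For $a=(0,1,x)$ and $A_\infty=\theta_\infty J\neq0$, the zero $\lambda=y(x)$ of $A_{12}(\lambda)$ solves (PVI) \cite{JM}. Since $\theta_\infty$ and $1-\theta_\infty$ give the same equation, $\theta_\infty\ne0$ is no restriction.

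Let ${\cal A}$ be the universal covering of the space of $m$ distinct points of $\C$. Each $a\in{\cal A}$ identifies $\C\setminus\{a_1,\dots,a_m\}$, up to isotopy, with a fixed $n$-punctured sphere $S$. The {\it monodromy data} form the space
$$
{\cal M}=\{(\theta,\rho):\ \rho:\pi_1(S)\to SL_2(\C),\ \ \tr M_i=2\cos2\pi\theta_i\},
$$
where $M_i$ is the image of a loop around the $i$-th puncture. We call $\rho$ {\it regular} if it is irreducible and no $M_i$, including $M_\infty$, equals $\pm I$. The other data lead to classical solutions of (PVI) \cite{Maz}. We say that $(\theta,\rho)$ is {\it solvable at $a$} if some system (\ref{sys}) with poles $a$ has these data.

A {\it curve} is an isotopy class of simple closed curves in $S$ with at least two punctures on each side. The {\it exponent} $\sigma_\gamma$ of a curve $\gamma$ is defined by $\tr\rho(\gamma)=2\cos2\pi\sigma_\gamma$. For $n=4$, each curve shrinks when $x$ tends to $0$, $1$ or $\infty$ along a suitable path. So curves correspond to the cusps of the universal covering, and $2\sigma_\gamma$ is the critical exponent of the corresponding branch of $y$.

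\subsection{Background}

Lappo-Danilevsky \cite{LD} solved the Riemann--Hilbert problem by series which converge for monodromy near the identity. Jimbo \cite{Jim} found the generic critical behavior of (PVI). The logarithmic case $\tr\rho(\gamma)=\pm2$ is treated in \cite{Guz}, and the known behaviors are tabulated in \cite{Rev}. Gamayun, Iorgov and Lisovyy \cite{GIL} expanded the generic tau function at a critical point in conformal blocks. Their formula was established in \cite{ILT,BS,GL}, and Fredholm determinant representations were found in \cite{GL,CGL}. These formulae are tied to one decomposition of $S$ into pairs of pants. They need two integration constants for each curve of the decomposition, and they degenerate when one of its traces is $\pm2$. Passing to another decomposition requires the connection constant of \cite{ILP}.

Three lines of work are closest to ours.
\begin{itemize}
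\item For $n=4$, Gavrylenko and Santachiara \cite{GS} averaged the product of a tau function and its antiholomorphic partner over the monodromy data. They deduced the crossing symmetry of the $c=1$ Liouville integral of \cite{RS}. That integral is, up to normalization, the constant term of our series.
\item For unipotent $M_i$ and reflection-symmetric data, Dub\'edat \cite{Dub} related the tau function to loop ensembles. Basok and Chelkak \cite{BC} proved that it has a convergent expansion in traces of multicurves, without a closed formula for the coefficients.
\item Cai, Jin and Sun \cite{CJS} decompose four-point functions of conformal loop ensembles according to the homotopy class of the separating loops; see also \cite{Loop}. These papers concern loop models, and we do not use them.
\end{itemize}

\subsection{Results of this Paper}

Let $G$ be the Barnes function and $E(z):=G(1+z)G(1-z)$. For a function $u$ of a point and of complex parameters, we write $u^*(b;\theta,\sigma):=\overline{u(b;\bar\theta,\bar\sigma)}$. The $c=1$ conformal block is the sum over pairs of Young diagrams
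\begin{gather*}
{\cal F}(\theta_0,\theta_x,\theta_1;\sigma;x)=x^{\sigma^2-\theta_0^2-\theta_x^2}(1-x)^{2\theta_x\theta_1}\sum_{\lambda,\mu}f_{\lambda\mu}(\sigma)f_{\mu\lambda}(-\sigma)\,x^{|\lambda|+|\mu|},\\
f_{\lambda\mu}(\sigma)=\prod_{(i,j)\in\lambda}\frac{\bigl((\theta_x+\sigma+i-j)^2-\theta_0^2\bigr)\bigl((\theta_1+\sigma+i-j)^2-\theta_\infty^2\bigr)}{h_\lambda(i,j)^2\,(\lambda'_j+\mu_i-i-j+1+2\sigma)^2},
\end{gather*}
where $h_\lambda$ is the hook length and $\lambda'$ the transposed diagram. To a cusp $\gamma$ over $0$, $1$ or $\infty$ we attach, respectively, the function $B_\gamma(x;\sigma)$ equal to
\begin{equation}\label{blocks4}
{\cal F}(\theta_0,\theta_x,\theta_1;\sigma;x),\quad
{\cal F}(\theta_1,\theta_x,\theta_0;\sigma;1-x),\quad
x^{\theta_\infty^2-\theta_0^2-\theta_x^2-\theta_1^2}{\cal F}(\theta_0,\theta_1,\theta_x;\sigma;1/x)
\end{equation}
near that cusp, and continued analytically from there. If $\theta_i,\theta_j,\theta_l$ are the first three arguments of ${\cal F}$ in (\ref{blocks4}), we put
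\begin{gather}
K_\gamma(\sigma)=E(2\sigma)^{-2}\prod_{\pm,\pm}E(\sigma\pm\theta_i\pm\theta_j)\,E(\sigma\pm\theta_l\pm\theta_\infty),\nonumber\\
Z_{\gamma,k}(x,x';\theta)=\int_{\R+i}e^{2\pi ik\sigma}K_\gamma(\sigma)\,B_\gamma(x;\sigma)\,B^*_\gamma(x';\sigma)\,d\sigma.\label{Z4}
\end{gather}
Here $x'$ is an auxiliary point of the universal covering.

\begin{teo}\label{T1}
For every $\theta\in\C^4$, the blocks extend holomorphically to the universal covering of $\C\setminus\{0,1\}$, the integrals (\ref{Z4}) converge, and $Z_0:=Z_{\gamma,0}$ is independent of $\gamma$. For every monodromy $\rho$, the series
\begin{equation}\label{Th4}
\Theta(x,x';\theta)=Z_0+2\sum_{\gamma}\sum_{k\ge1}\cos(2\pi k\sigma_\gamma)\,Z_{\gamma,k}(x,x';\theta)
\end{equation}
converges absolutely and locally uniformly in all its arguments. Let $y$ be a solution of (PVI) with regular monodromy $\rho$. Then, for every $x'$ outside a discrete set and for all $x$,
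\begin{equation}\label{y}
y(x)=x+\frac{x(x-1)}{2\theta_\infty-1}\,\frac{d}{dx}\ln\frac{\Theta(x,x';\theta_0,\theta_x,\theta_1,\theta_\infty-1)}{\Theta(x,x';\theta_0,\theta_x,\theta_1,\theta_\infty)}.
\end{equation}
For $\theta_\infty=\frac12$ this is to be read as $y=x-x(x-1)\partial_x\partial_{\theta_\infty}\ln\Theta$, with the $\sigma_\gamma$ kept fixed.
\end{teo}

The solution enters (\ref{Th4}) only through its critical exponents. Jimbo's second integration constant does not appear, and no cusp is preferred. The logarithmic solutions of \cite{Guz} require no limit: the terms of a logarithmic cusp are $2Z_{\gamma,k}$ or $2(-1)^kZ_{\gamma,k}$.

\medskip
We turn to general $n$. A {\it multicurve} $\kappa=\sum k_\gamma\gamma$ is a set of distinct disjoint curves with positive integer weights; the empty set is allowed. Let $\|\kappa\|$ be its length in a fixed hyperbolic metric, and put
$$
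T_\kappa(\rho)=\prod_{\gamma\in\kappa}\tr\bigl(\rho(\gamma)^{k_\gamma}\bigr)=\prod_{\gamma\in\kappa}2\cos(2\pi k_\gamma\sigma_\gamma).
$$
A {\it pants decomposition} $P$ is a set of $n-3$ distinct disjoint curves. Each pair of pants $v$ has an outer boundary, which faces $\infty$, and two inner ones. We denote their exponents by $\sigma_v$ and $\sigma_v',\sigma_v''$, using $\theta_i$ for a boundary which is a puncture. Put
$$
K_P(\sigma)=\prod_v\prod_{\pm,\pm}E(\sigma_v\pm\sigma_v'\pm\sigma_v'')\prod_{\gamma\in P}E(2\sigma_\gamma)^{-2}.
$$
The block $B_P(a;\sigma)$ is defined in (\ref{B}) below, as the constant term of a Fredholm determinant with hypergeometric kernel. It depends only on $a$, $\theta$ and $\sigma\in\C^P$. Given $\kappa$, choose $P$ containing its curves, set $k_\gamma=0$ for the other curves of $P$, and choose numbers $\eta_\gamma>0$. For $a,b\in{\cal A}$ define
\begin{gather}
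Z_\kappa(a,b;\theta)=\int_{\R^P+i\eta}e^{2\pi i\sum k_\gamma\sigma_\gamma}K_P(\sigma)\,B_P(a;\sigma)\,B_P^*(b;\sigma)\,d\sigma,\label{Z}\\
\Theta(a,b;\theta,\rho)=\sum_\kappa T_\kappa(\rho)\,Z_\kappa(a,b;\theta).\label{Th}
\end{gather}

\begin{teo}\label{T2}
{\bf [1]} The integral (\ref{Z}) converges absolutely and is independent of $P$ and $\eta$. It is holomorphic in $(a,\theta)\in{\cal A}\times\C^n$ and antiholomorphic in $b$. For every $r>0$ we have $Z_\kappa=O(e^{-r\|\kappa\|})$, locally uniformly in $a,b,\theta$. The series (\ref{Th}) converges absolutely and locally uniformly for all $a,b,\theta,\rho$.

{\bf [2]} Every solution of the Schlesinger equations with data $(\theta,\rho)$ satisfies $\partial_j\Theta=H_j\Theta$.

{\bf [3]} Let $(\theta,\rho)\in{\cal M}$, with $\rho$ regular. Then $\Theta(a,b)\ne0$ if and only if $(\theta,\rho)$ is solvable at $a$ and $(\bar\theta,\bar\rho)$ is solvable at $b$. Each condition fails only on a proper analytic subset of ${\cal A}$.

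{\bf [4]} Assume also that $\theta_\infty\ne0,\pm\frac12$. Let $\Theta_\pm$ be the series with $\theta_\infty$ replaced by $\theta_\infty\pm1$. Fix $b$ so that none of $\Theta,\Theta_\pm$ vanishes identically. The system (\ref{sys}) with data $(\theta,\rho)$ and $A_\infty=\theta_\infty J$ is given by
\begin{gather*}
(A_j)_{11}=-\frac1{2\theta_\infty}\Bigl[2\theta_j^2+\sum_{i\ne j}(a_i-a_j)^2\partial_i\partial_j\ln\Theta\Bigr],\\
(A_j)_{12}=c_-\,\partial_j\frac{\Theta_-}{\Theta},\qquad (A_j)_{21}=c_+\,\partial_j\frac{\Theta_+}{\Theta}.
\end{gather*}
The ratio of the constants $c_\pm\ne0$ is the freedom of diagonal conjugation. Their product is fixed by $\tr A_j^2=2\theta_j^2$ and $\tr A_iA_j=(a_i-a_j)^2\partial_i\partial_j\ln\Theta$.
\end{teo}

\noindent{\it Note:} Up to the action of the braid group there are finitely many $P$, so (\ref{Th}) is a Poincar\'e series. For non-regular $\rho$ its sum may vanish identically, and then [2] gives no information. For $n\ge5$ we neither need nor prove that $B_P$ is a Virasoro block.

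\medskip
The proof has three steps. Section \ref{S2} expands any entire function of the monodromy in the $T_\kappa$, with a Cauchy formula for the coefficients. Sections \ref{S3} and \ref{S4} construct an entire function $F$ on ${\cal M}$ which is a product of two tau functions. Section \ref{S5} shows that the coefficients of $F$ are the integrals (\ref{Z}). Section \ref{S6} treats (PVI).

\section{Expansion of Functions of the Monodromy Data}\label{S2}

The $T_\kappa$ are the basis of Fock and Goncharov \cite{FG}, also called bracelets. They are theta functions in the sense of mirror symmetry \cite{MQ}, and the idea of extracting coefficients by integration over a torus at infinity comes from that theory \cite{GHK}. Our argument is direct.

In this section $\theta$ is fixed and ${\cal M}_\theta$ is the corresponding fibre of ${\cal M}$. We denote by $f$ a holomorphic function on ${\cal M}_\theta$ which is invariant under conjugation.

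\subsection{Twists}

We call $\rho$ {\it good for $P$} if $\tr\rho(\gamma)\ne\pm2$ for $\gamma\in P$, and $\rho$ is irreducible on each pair of pants. Equivalently, its exponents are {\it good}:
$$
2\sigma_\gamma\notin\Z\quad(\gamma\in P),\qquad \sigma_v\pm\sigma_v'\pm\sigma_v''\notin\Z\quad\hbox{for all }v.
$$
Write $\rho(\gamma)=C_\gamma^{-1}e^{2\pi i\sigma_\gamma J}C_\gamma$. The {\it twist} by $t_\gamma\in\C^*$ conjugates the part of $\rho$ inside $\gamma$ by $C_\gamma^{-1}t_\gamma^{J/2}C_\gamma$. The Dehn twist along $\gamma$ is the case $t_\gamma=e^{\pm4\pi i\sigma_\gamma}$.

An irreducible representation of a pair of pants is determined, up to conjugation, by its three boundary traces. Hence the conjugacy classes with given good $\sigma$ form one free orbit of $(\C^*)^P$. Let $\langle f\rangle_P(\sigma)$ be the constant term of the Laurent series of $f$ on this orbit. It is holomorphic on the set of good $\sigma$, and $\Z^P$-periodic.

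\subsection{Comparison with Fuchsian Groups}

Fix $\ell>0$ with $2\pi|\Im\theta_i|\le\ell$ for all $i$. Let $X$ be a hyperbolic structure on $S$ in which each puncture is replaced by a geodesic boundary of length $2\ell$. Denote lengths by $|\cdot|_X$, and put
$$
Q_X=\{\rho:\ |\tr\rho(\delta)|\le2\cosh(|\delta|_X/2)\ \hbox{ for all simple loops }\delta\}.
$$
Finitely many traces of simple loops generate the ring of invariants \cite{PS}. So $Q_X$ has compact image in the character variety. By \cite{Nee}, this is also the image of a compact set of representations. Thus an invariant continuous function has the same supremum on $Q_X$ as on a fixed compact set.

\begin{lemma}\label{L1}
Let $\sigma$ be good for $P$, with $\Im\sigma_\gamma=|\gamma|_X/4\pi$ for $\gamma\in P$. There is $\rho\in{\cal M}_\theta$ with exponents $\sigma$, all of whose twists with $|t_\gamma|=1$ lie in $Q_X$.
\end{lemma}

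\pf We first describe the holonomy of $X$. Let $\ell_e$ be half the length of a boundary $e$ of a pair of pants, and let $u_\gamma$ be the Fenchel--Nielsen twist parameters. A simple loop $\delta$ which crosses $P$ is cut by $P$ into essential simple arcs. Deform it into a path made of arcs of the boundary geodesics of the pants and of their common perpendiculars. Carry along it a frame which, at each crossing of $P$, is normal to the geodesic and points forward. Up to sign, the holonomy of $\delta$ is then a product of matrices of three kinds:
$$
\begin{pmatrix}e^{w}&0\\0&e^{-w}\end{pmatrix},\qquad
\begin{pmatrix}{\sf c}&{\sf s}\\{\sf s}&{\sf c}\end{pmatrix},\qquad
\begin{pmatrix}{\sf p}&{\sf r}_\pm\\{\sf r}_\mp&{\sf p}\end{pmatrix}.
$$
The first describes sliding along $\gamma\in P$, with $2w\in\pm u_\gamma+\ell_\gamma\Z$. The second describes an arc between boundaries $1$ and $2$ of a pair of pants. By the hexagon formula \cite{Bus},
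$$
{\sf c}^2=\frac{\cosh\ell_3+\cosh(\ell_1+\ell_2)}{2\sinh\ell_1\sinh\ell_2},\qquad
{\sf s}^2=\frac{\cosh\ell_3+\cosh(\ell_1-\ell_2)}{2\sinh\ell_1\sinh\ell_2}.
$$
The third describes an arc from boundary $1$ to itself around boundary $2$. It is $e^{\pm\ell_2J}$, conjugated by the second matrix and followed by a half-turn of the frame. Multiplying out, we get
$$
{\sf r}_\pm=\frac{\cosh\ell_3+e^{\pm\ell_1}\cosh\ell_2}{\sinh\ell_1},\qquad {\sf p}^2=1+{\sf r}_+{\sf r}_-.
$$
All the entries are non-negative, and only curves of $P$ occur in the denominators.

These expressions continue analytically to complex $(\ell_e,u_\gamma)$ along any path on which the exponents are good, and they remain the traces of a representation. Continue them to a point where the exponents are $\theta,\sigma$, with $\Re\ell_\gamma$ and $\Re u_\gamma$ unchanged and with $|\Re\ell_i|\le\ell$ at the punctures. Changing $\Im u_\gamma$ is a twist with $|t_\gamma|=1$.

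Since $|\cosh z|\le\cosh\Re z$ and $|\sinh z|\ge\sinh\Re z$, no entry exceeds in modulus its value for $X$. Hence $|\tr\rho(\delta)|\le2\cosh(|\delta|_X/2)$. For $\delta$ in $P$, or around a puncture, this is immediate.
\epf

By Lemma \ref{L1}, $\langle f\rangle_P$ is locally bounded on the domain $\Im\sigma_\gamma>0$, so it extends holomorphically to that domain. For $P$ containing the curves of $\kappa$, define
$$
c_\kappa(f)=\int_{[0,1]^P+i\eta}e^{2\pi i\sum k_\gamma\sigma_\gamma}\langle f\rangle_P(\sigma)\,d\sigma.
$$
This is independent of $\eta$. Taking $\eta_\gamma=|\gamma|_X/4\pi$ we obtain, {\it for every $X$},
\begin{equation}\label{est}
|c_\kappa(f)|\le e^{-|\kappa|_X/2}\,\sup_{Q_X\cap{\cal M}_\theta}|f|.
\end{equation}
The set $Q_X$ does not depend on $P$. This is what makes the expansion converge.

\subsection{The Coefficients}

\begin{lemma}\label{L2}
$c_\kappa(f)$ does not depend on $P$.
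\end{lemma}

\pf Any two choices of $P$ are joined by moves which replace a curve $\gamma\notin\kappa$ by a curve $\gamma'$ meeting it twice, inside a four-holed sphere \cite{HT}. Consider one move. Fix generic exponents for the other curves, and take the constant term in their twists. We obtain a holomorphic function $g$ on the irreducible locus of the Fricke cubic
$$
W:=p_1p_2p_3+\sum_{j=1}^3(p_j^2-w_jp_j)+w_0=0,\qquad p_1=\tr\rho(\gamma),\quad p_2=\tr\rho(\gamma').
$$
On the cubic, $W_3:=\partial W/\partial p_3$ satisfies
$$
W_3^2=(p_1p_2-w_3)^2-4(p_1^2+p_2^2-w_1p_1-w_2p_2+w_0).
$$
For large $R$, take the torus $|p_1|=|p_2|=R$ on the sheet $W_3\sim p_1p_2$, and put
$$
I(g)=\frac1{(2\pi i)^2}\oint\!\!\oint g\,\frac{dp_1\,dp_2}{W_3}.
$$
For fixed $p_1$, the cubic reduces to a conic, which is the twist orbit $\C^*$ of $\gamma$. On it $dp_2/W_3=\pm(p_1^2-4)^{-1/2}dt/t$, as one sees from the residues at infinity. The conic is a double cover of the $p_2$-line, branched at two points near $\pm2$. So the circle $|p_2|=R$ goes once around $\C^*$.

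Since $dp_1/\sqrt{p_1^2-4}=\pm2\pi i\,d\sigma_\gamma$, we get $I(g)=\int_{[0,1]+i\eta}\langle g\rangle_\gamma\,d\sigma_\gamma$. The sign is fixed by taking $g=1$. The definition of $I$ is symmetric in $p_1,p_2$, so the same holds for $\gamma'$.
\epf

\begin{prop}\label{P1}
We have $f=\sum_\kappa c_\kappa(f)T_\kappa$, with absolute and locally uniform convergence. For every $r>0$ there are finitely many structures $X_j$, depending only on $r$ and $\ell$, such that $|c_\kappa(f)|\le e^{-r\|\kappa\|}\max_j\sup_{Q_{X_j}\cap{\cal M}_\theta}|f|$ for all $\kappa$.
\end{prop}

\pf Choose finitely many curves $\alpha_j$ which fill $S$. The intersection numbers satisfy $\max_ji(\alpha_j,\kappa)\ge c\|\kappa\|$ for some $c>0$. Let $X_j$ be a structure in which $\alpha_j$ is very short. By the collar lemma \cite{Bus}, $\max_j|\kappa|_{X_j}\ge2r\|\kappa\|$. The estimate now follows from (\ref{est}).

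On a compact set of representations, $|T_\kappa|\le C^{\|\kappa\|}$. The number of $\kappa$ of bounded length grows polynomially with the bound. So the series converges, and its sum depends continuously on $f$.

We claim that $c_\kappa(T_{\kappa'})$ is $1$ for $\kappa=\kappa'$ and $0$ otherwise. If $\kappa$ and $\kappa'$ do not cross, Lemma \ref{L2} lets us choose $P$ containing both. Then $\langle T_{\kappa'}\rangle_P=\prod_{\gamma\in\kappa'}2\cos2\pi k'_\gamma\sigma_\gamma$, and the claim is clear. If they cross, let $X$ vary so that all the curves of $\kappa'$ become short. Then $T_{\kappa'}$ stays bounded on $Q_X$, while $|\kappa|_X\to\infty$. So (\ref{est}) gives $c_\kappa(T_{\kappa'})=0$.

The $T_\kappa$ span the invariant polynomials on ${\cal M}_\theta$ \cite{PS}, so the expansion holds for these. Any $f$ is a locally uniform limit of invariant polynomials. To see this, extend $f$ to an entire function of the matrix entries by Cartan's theorem, and average its Taylor polynomials over conjugation by $SU(2)$.
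\epf

\section{Gluing of Hypergeometric Systems}\label{S3}

The determinant below is that of \cite{GL,CGL}, written for an arbitrary $P$ and on the whole of ${\cal A}$. We need its variation with respect to all the parameters, so we give the proof.

\subsection{The Blocks}

Let $\rho$ be good for $P$, with a choice of exponents $\sigma$, and let $a\in{\cal A}$. Represent $P$ by disjoint smooth counterclockwise curves in $\C\setminus\{a_i\}$. Let $U_v$ be the pair of pants $v$ with its punctures filled in. For a curve or a finite puncture $e$, let $c_e$ be the point $a_i$ of least index enclosed by $e$.

If $e',e''$ are the inner boundaries of $v$, put $z_v=c_{e''}-c_{e'}$. Consider the Fuchsian system with poles $c_{e'},c_{e''},\infty$ and exponents $\pm\sigma_v',\pm\sigma_v'',\pm\sigma_v$. It is unique up to conjugation and is solved by Gauss functions (see (\ref{hyp})). It has a fundamental matrix $\Phi_v$, of determinant $1$, whose monodromy on $v$ is the restriction of $\rho$.

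Let $\gamma\in P$ separate the outer pair of pants $w$ from the inner one $v$. With one matrix $C_\gamma\in SL_2(\C)$ for both sides, write
$$
\Phi_w=\varphi_\gamma^+(\lambda)(\lambda-c_\gamma)^{\sigma_\gamma J}C_\gamma,\qquad
\Phi_v=\varphi_\gamma^-(\lambda)(\lambda-c_\gamma)^{\sigma_\gamma J}C_\gamma.
$$
Then $\varphi^+_\gamma$ is holomorphic and invertible inside $\gamma$, and $\varphi_\gamma^-$ is so outside $\gamma$, including $\infty$.

On an inner boundary curve $\gamma$ of a pair of pants $v$, set $\varphi_v=\varphi_\gamma^+$ and $\epsilon_v=1$. On its outer boundary curve, set $\varphi_v=\varphi_\gamma^-$ and $\epsilon_v=-1$. Define an operator on row vectors in $L^2(\bigcup\gamma)$ by
$$
(Ng)(\lambda)=\frac1{2\pi i}\oint g(\mu)N(\mu,\lambda)\,d\mu,\qquad
N(\mu,\lambda)=\sum_v\epsilon_v(\lambda)\frac{\varphi_v(\mu)^{-1}\varphi_v(\lambda)}{\lambda-\mu}.
$$
The sum is over the $v$ whose boundary contains both points. The kernel is holomorphic near the contours, also at $\lambda=\mu$. Therefore $D:=\det(1+N)$ does not change when the contours are deformed. It is holomorphic in $a\in{\cal A}$ and in $(\theta,\sigma,\rho)$. We define
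\begin{equation}\label{B}
\tau_\sigma(a;\rho)=D\prod_vz_v^{\sigma_v^2-\sigma_v'^2-\sigma_v''^2},\qquad B_P(a;\sigma)=\langle\tau_\sigma\rangle_P.
\end{equation}
These functions are even in each $\theta_i$ and $\sigma_\gamma$. The branches of $\ln z_v$ on ${\cal A}$ are arbitrary, since they cancel in $B_PB_P^*$.

A twist of $\rho$ amounts to replacing $\varphi_\gamma^+$ by $\varphi_\gamma^+t_\gamma^{\pm J/2}$. So $B_P$ can be computed from any Frobenius factors $\varphi_\gamma^\pm$ of determinant $1$, without reference to $\rho$. The three-point systems can be chosen holomorphically for all $\theta$ and all $\sigma$ with $2\sigma_\gamma\notin\Z$: diagonalize the residue belonging to a boundary {\it curve} of $v$, and give a second residue the $(1,2)$ entry $1$. Hence $B_P$ extends holomorphically to all such $(\theta,\sigma)$.

\subsection{Variation of the Determinant}

Let $\Psi$ be a fundamental matrix, of determinant $1$, of a Fuchsian system with all $2\theta_e\notin\Z$. Near its poles write
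\begin{equation}\label{loc}
\Psi=Y_e(\lambda)(\lambda-a_e)^{\theta_eJ}C_e,\qquad \Psi=Y_\infty(\lambda)\lambda^{-\theta_\infty J}C_\infty,
\end{equation}
with $Y_e$ holomorphic and $\det C_e=1$. Let $\delta$ be any variation of the poles and of the monodromy data, taken at fixed $\lambda$. Following \cite{ILP}, put
$$
\omega(\Psi)=\sum_e\res_e\tr\bigl(A\,\delta Y_eY_e^{-1}\bigr)\,d\lambda,
$$
where the sum includes $\infty$. We use three properties of this form.

i) It does not change when $\Psi$ is multiplied on the left by a matrix independent of $\lambda$, because the residues of $A$ sum to zero.

ii) Replacing $Y_e$ by $Y_ed^J$ and $C_e$ by $d^{-J}C_e$ adds $2\theta_e\,\delta\ln d$.

iii) If only the poles vary, then $\omega=\sum H_j\delta a_j$. Indeed $\delta\Psi\Psi^{-1}$ is then rational, so it contributes nothing to the sum of residues. What remains at $a_j$ is $\theta_j\tr(JY_j^{-1}Y_j')(a_j)\,\delta a_j=H_j\delta a_j$.

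\begin{lemma}\label{L3}
$D\ne0$ if and only if there is a system (\ref{sys}) with a fundamental matrix $\Psi=R_v\Phi_v$, where each $R_v$ is holomorphic and invertible on $U_v$. In this case, if all $2\theta_i\notin\Z$ and the same $C_e$ are used for $\Psi$ and the $\Phi_v$,
$$
\delta\ln D=\omega(\Psi)-\sum_v\omega(\Phi_v).
$$
\end{lemma}

\pf Consider collections of row vectors $f_v$, holomorphic on $U_v$ with $L^2$ boundary values, and vanishing at $\infty$. Define $Lf=f_w\varphi_\gamma^+-f_v\varphi_\gamma^-$ on $\gamma$.

Let $\Pi_+$ and $\Pi_-$ be the Cauchy projections on $\gamma$, onto functions holomorphic inside, and holomorphic outside and zero at $\infty$. The collection $f$ is determined by the components $\Pi_-f_w$ and $\Pi_+f_v$ on all the curves, and these are arbitrary. Put
$$
L_0f=\Pi_-\bigl((\Pi_-f_w)\varphi_\gamma^+\bigr)-\Pi_+\bigl((\Pi_+f_v)\varphi_\gamma^-\bigr).
$$
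Its inverse is given by $\Pi_-f_w=\Pi_-(g(\varphi_\gamma^+)^{-1})$ and $\Pi_+f_v=-\Pi_+(g(\varphi_\gamma^-)^{-1})$. Substitution gives $LL_0^{-1}=1+N$.

The kernel of $L$ consists of the sections, vanishing at $\infty$, of the degree zero bundle on ${\bf P}^1$ obtained by gluing the $\Phi_v$. So $D\ne0$ exactly when this bundle is trivial. This is the first assertion.

On $\gamma$ put $\psi=R_w\varphi^+=R_v\varphi^-$ and $X^\pm=(\varphi^\pm)^{-1}\delta\varphi^\pm$. The equation $Lf=g$ says that the piecewise holomorphic function $f_vR_v^{-1}$ has the jump $g\psi^{-1}$. It is therefore the Cauchy integral of $g\psi^{-1}$. We have $\delta\ln D={\rm Tr}(\delta L\,L^{-1}-\delta L_0\,L_0^{-1})$, and the diagonal block of this operator on $\gamma$ is
$$
g\mapsto\Pi_-(g\psi^{-1})\psi X^+-\Pi_-(gX^+)+\Pi_+(g\psi^{-1})\psi X^--\Pi_+(gX^-).
$$
It has a smooth kernel. Integrating the kernel over the diagonal, we get
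\begin{align*}
\delta\ln D&=\sum_\gamma\frac1{2\pi i}\oint_\gamma\tr\bigl(\psi^{-1}\psi'(X^+-X^-)\bigr)d\lambda\\
&=\sum_\gamma\frac1{2\pi i}\oint_\gamma\tr\bigl(R_w^{-1}R_w'\,\delta\varphi^+(\varphi^+)^{-1}-R_v^{-1}R_v'\,\delta\varphi^-(\varphi^-)^{-1}\bigr)d\lambda.
\end{align*}
The terms dropped in the second line vanish by Cauchy's theorem.

Now substitute $R_v^{-1}R_v'=R_v^{-1}AR_v-A^{(v)}$, where $A^{(v)}=\Phi_v'\Phi_v^{-1}$, and likewise for $w$. The terms with $A^{(v)}$ and $A^{(w)}$ give minus the contributions to $\sum\omega(\Phi_v)$ of the poles which belong to curves of $P$.

The terms with $A$ give $\tr A(\delta R_vR_v^{-1}-\delta R_wR_w^{-1})$, because $\delta\psi\psi^{-1}$ cancels. By the residue theorem in each $U_v$, their total is the sum over the punctures of $\res\tr(A\,\delta R_vR_v^{-1})\,d\lambda$. At a puncture, the local factor of $\Psi$ is $R_v$ times that of $\Phi_v$, and $(R_v^{-1}AR_v-A^{(v)})d\lambda$ is holomorphic. So this residue is the contribution of the puncture to $\omega(\Psi)$, minus its contribution to $\omega(\Phi_v)$.
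\epf

By Lemma \ref{L3} and iii), $\partial_j\ln\tau_\sigma=H_j$ when all $2\theta_i\notin\Z$.

\section{An Entire Function of the Monodromy Data}\label{S4}

Together with $\Psi$, consider a solution $\Psi^*$ of a Fuchsian system in the variable $\bar\lambda$, with the same poles in the plane and the same monodromy. Its local form is
$$
\Psi^*=Y_e^*(\bar\lambda)(\bar\lambda-\bar a_e)^{-\theta_eJ}C_e,
$$
and similarly at $\infty$, with the {\it same} $C_e$ as in (\ref{loc}). Its complex conjugate is a holomorphic solution with data $(-\bar\theta,\bar\rho)$. Define $\omega(\Psi^*)$ by the same formula, in the variable $\bar\lambda$. By ii), the sum
$$
\varpi(\Psi):=\omega(\Psi)+\omega(\Psi^*)
$$
does not depend on the choice of the $C_e$. In the Appendix we prove:

\begin{lemma}\label{L4}
For a three-point system with good non-resonant exponents,
$$
\varpi(\Phi_v)=\delta\ln\Bigl[\frac{\prod_{\pm,\pm}E(\sigma_v\pm\sigma_v'\pm\sigma_v'')}{E(2\sigma_v)E(2\sigma_v')E(2\sigma_v'')}\,|z_v|^{2(\sigma_v^2-\sigma_v'^2-\sigma_v''^2)}\Bigr].
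$$
\end{lemma}

We also need to know that the good sets cover almost all of ${\cal M}$.

\begin{lemma}\label{L5}
${\cal M}$ is normal, and the data which are good for no $P$ lie in an analytic subset of codimension at least two.
\end{lemma}

\pf ${\cal M}$ is a complete intersection in $\C^n\times SL_2(\C)^m$. At a singular point, either two of the $2\theta_i$ are integers, or some $M_i=\pm I$. This has codimension at least two, so ${\cal M}$ is normal.

The projection ${\cal M}\to SL_2(\C)^m$ has discrete fibres, so we may work in $SL_2(\C)^m$. The bad set of $P$ is the union of the hypersurfaces $\{\tr\rho(\gamma)=2\}$, $\{\tr\rho(\gamma)=-2\}$ and $\{\rho|_v\hbox{ reducible}\}$. Each is irreducible, because two boundary loops of a pair of pants belong to a free basis of $\pi_1(S)$.

Each hypersurface determines the partition of the punctures by $\gamma$, or by $v$. For the first two kinds, restrict to diagonal representations. The third kind contains all diagonal representations. For it, take all but three of the $M_i$ equal to $I$, and the other three generic. Then $\rho|_v$ is irreducible exactly when $v$ separates these three punctures from each other.

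Given one of these hypersurfaces, let $\gamma\in P$ be its curve, or a boundary curve of its $v$. Choose $P'$ containing a curve around just two punctures, one from each side of $\gamma$. No curve of $P'$ splits the punctures as $\gamma$ does. So the hypersurface is not contained in the bad set of $P'$.
\epf

\begin{prop}\label{P2}
There is a conjugation invariant function $F(a,b;\theta,\rho)$ on ${\cal A}\times{\cal A}\times{\cal M}$, holomorphic in $(a,\theta,\rho)$ and antiholomorphic in $b$, with the following property. For every $P$, every $\rho$ good for $P$ and every choice of the exponents $\sigma$,
\begin{equation}\label{F}
F=K_P(\sigma)\,\tau_\sigma(a;\rho)\,\tau_\sigma^*(b;\rho).
\end{equation}
Here the star also conjugates $\rho$.
\end{prop}

\pf Call the right-hand side $F_P$. It is defined on the manifold of triples $(\theta,\sigma,\rho)$ with $\rho$ good for $P$. This manifold is connected: it fibres over the complement of a locally finite family of hyperplanes, with connected fibres.

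{\it Step 1: $F_P$ tends to $1$ at the trivial data.} Take $M_i=\exp(\varepsilon Z_i)$ for $i\le m$, with generic traceless $Z_i$, and choose all exponents small. These data are good for small $\varepsilon\ne0$. The monodromy map of a three-point system is locally invertible at zero residues, so we may take $\Phi_v\to I$ as $\varepsilon\to0$. The $C_\gamma$ can be taken to converge, and then $\varphi_\gamma^\pm\to C_\gamma^{-1}$.

The limit of $N$ is conjugate to the operator with all $\varphi_\gamma^\pm=I$. That operator is strictly triangular: order the $\Pi_-$ components from the inner curves outwards, and then the $\Pi_+$ components from the outer curves inwards. So $D\to1$. Since $E(0)=1$, we get $F_P\to1$. In particular $F_P\not\equiv0$.

{\it Step 2: the germs of all the $F_P$ are proportional.} Take $b=a$ and $2\theta_i\notin\Z$. Apply Lemma \ref{L3} to $\Psi$ and to $\Psi^*$, and use Lemma \ref{L4}. Where $F_P\ne0$, we find
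$$
\delta\ln F_P=\varpi(\Psi)+\delta\ln\prod_iE(2\theta_i).
$$
The right-hand side involves neither $P$ nor $\sigma$. So any two such germs at a point have a constant ratio for $b=a$. A function holomorphic in $a$ and antiholomorphic in $b$ is determined by its values for $b=a$. Hence the ratio is constant in all the variables.

{\it Step 3: $F_P$ does not depend on the choice of $\sigma$.} The choices are permuted by the group generated by $\sigma_\gamma\mapsto-\sigma_\gamma$ and $\sigma_\gamma\mapsto1-\sigma_\gamma$. By Step 2, each generator multiplies $F_P$ by a constant. The generator is realized by continuation along a small loop around a generic point of the hypersurface $\tr\rho(\gamma)=2$, or $-2$. By Lemma \ref{L5}, this point is good for some $P'$. Near it, $F_P$ is a constant multiple of the single-valued germ $F_{P'}$. So the constant is $1$.

{\it Step 4: conclusion.} The data good for both $P$ and $P'$ form a connected set. On it $F_P/F_{P'}$ is constant, and the constant is $1$ by Step 1. So the $F_P$ define one function outside a set of codimension two. It extends to ${\cal M}$ by normality.
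\epf

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{The Coefficients of $F$}

\begin{lemma}\label{L6}
For $\Im\sigma_\gamma>0$,
$$
\langle F\rangle_P(\sigma)=\sum_{\nu\in\Z^P}K_P(\sigma+\nu)\,B_P(a;\sigma+\nu)\,B_P^*(b;\sigma+\nu).
$$
The convergence is absolute and locally uniform in $a,b,\theta,\sigma$.
\end{lemma}

\pf Let $\beta_\gamma$ be the deck transformation of ${\cal A}$ which turns the points inside $\gamma$ once counterclockwise. It does not change the configuration, and it changes the identification with $S$ by a Dehn twist. So its effect on $D$, and on $D^*$, is that of the twist $t_\gamma=e^{4\pi i\sigma_\gamma}$, if we orient $t_\gamma$ suitably. It multiplies the product of powers in (\ref{B}) by $\exp2\pi i(\sigma_\gamma^2-s_\gamma)$, where $s_\gamma$ is the sum of the $\theta_i^2$ inside $\gamma$.

Expand along the twist orbit of a good $\rho$:
$$
\tau_\sigma(a;t\cdot\rho)=\sum_\nu\tau_{\sigma,\nu}(a)\,t^\nu,\qquad
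\tau^*_\sigma(b;t\cdot\rho)=\sum_\nu\tau^*_{\sigma,\nu}(b)\,t^{-\nu}.
$$
Then $\beta_\gamma$ multiplies $\tau_{\sigma,\nu}$ by $\exp2\pi i[(\sigma_\gamma+\nu_\gamma)^2-s_\gamma]$, and $\tau^*_{\sigma,\nu}$ by the inverse factor. By (\ref{F}),
$$
F(a,b;\rho)=\sum_{\nu,\nu'}K_P(\sigma)\,\tau_{\sigma,\nu}(a)\,\tau^*_{\sigma,\nu'}(b).
$$
Suppose that the $\sigma_\gamma$ are real and irrational. Let the $\beta_\gamma$ act on $a$ and on $b$ separately. Apart from a common factor, the terms transform by distinct unitary characters of $\Z^P\times\Z^P$. The sum converges absolutely, so each term is recovered from $F$ as a mean value.

By Proposition \ref{P2}, we may expand the same $F$ with $\sigma+\nu$ in place of $\sigma$. The term $(0,0)$ of the new expansion has the same character as the term $(\nu,\nu)$ of the old one. Therefore
\begin{equation}\label{shift}
K_P(\sigma)\,\tau_{\sigma,\nu}(a)\,\tau^*_{\sigma,\nu}(b)=K_P(\sigma+\nu)\,B_P(a;\sigma+\nu)\,B_P^*(b;\sigma+\nu).
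\end{equation}
The left-hand side is twist invariant, so both sides are holomorphic functions of the good $\sigma$. Hence (\ref{shift}) holds for all good $\sigma$.

The sum over $\nu$ of the left-hand sides is $\langle F\rangle_P$. Cauchy's inequalities in $t$ show that the terms decay geometrically in $|\nu|$, locally uniformly on the good set. The right-hand sides are holomorphic for all $\theta$ and all $\Im\sigma_\gamma>0$. So the maximum principle extends this bound across the remaining hyperplanes.
\epf

Multiply the formula of Lemma \ref{L6} by $e^{2\pi i\sum k_\gamma\sigma_\gamma}$ and integrate over $[0,1]^P+i\eta$. The translates of this cube fill $\R^P+i\eta$, so
$$
c_\kappa(F)=Z_\kappa.
$$
Now Lemma \ref{L2} and Proposition \ref{P1} give [1]. They also give
\begin{equation}\label{main}
\Theta=F\quad\hbox{on }{\cal A}\times{\cal A}\times{\cal M}.
\end{equation}

If $\rho$ is good for some $P$ and all $2\theta_i\notin\Z$, then [2] follows from (\ref{F}), (\ref{main}) and $\partial_j\ln\tau_\sigma=H_j$. Initial values of this kind are dense, since the monodromy map is holomorphic and is open near zero residues. So [2] holds for all solutions by continuity.

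\subsection{Zeros of the Series}

Let $\rho$ be regular. Since no $M_i$ is scalar, the flat bundle of $\rho$ has a unique logarithmic extension ${\cal E}(a)$ with exponents $\pm\theta_i$; compare \cite[Section 3]{Guz}. The data are solvable at $a$ if and only if ${\cal E}(a)$ is trivial.

The bundle ${\cal E}$ depends holomorphically on $(a,\theta,\rho)$. This needs comment only when $2\theta_i$ is near an integer $k$, which we may take non-negative. In a local coordinate $\zeta$, use the model
$$
\zeta\frac{d\Phi}{d\zeta}=\begin{pmatrix}\theta_i&\zeta^k\\0&-\theta_i\end{pmatrix}\Phi.
$$
Its monodromy is non-scalar, so it is holomorphically conjugate to $M_i$.

The set where a holomorphic family of degree zero bundles on ${\bf P}^1$ is non-trivial is locally the zero set of one function \cite{Mal}. So the set where one of the two conditions in [3] fails is locally the zero set of one function, as is $\{F=0\}$. Over data which are good for some $P$, the two sets agree. This follows from (\ref{F}) and Lemma \ref{L3}, because the zeros of $E$ are integers and so $K_P\ne0$ there. By Lemma \ref{L5} the sets agree outside codimension two. Both are of pure codimension one, so they coincide.

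It remains to see that ${\cal E}(a)$ is trivial for some $a$. This is known \cite{Heu}, and the argument is short. If it were false, then over an open set of $a$ we would have ${\cal E}\simeq{\cal O}(k)\oplus{\cal O}(-k)$ with a fixed $k\ge1$. The first summand would form a subbundle $\Lambda$ of the family. The flat connection on the family has logarithmic poles along $\lambda=a_i$ and $\lambda=\infty$.

Evaluate the second fundamental form of $\Lambda$ on $\partial_j$, or on $\partial_\lambda+\sum_j\partial_j$. The result is a section of ${\cal O}(-2k)$ with at most one simple pole, so it is zero. Thus $\Lambda$ is invariant and $\rho$ is reducible, a contradiction. This proves [3].

\subsection{The Residues}

The Schlesinger equations give $\partial_iH_j=\tr(A_iA_j)/(a_i-a_j)^2$. Together with $\tr A_jA_\infty=2\theta_\infty(A_j)_{11}$ and [2], this gives the formula for $(A_j)_{11}$.

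Put $\xi=\sum_ia_i(A_i)_{12}$. The Schlesinger equations also give
\begin{equation}\label{xi}
\partial_j\xi=(1-2\theta_\infty)(A_j)_{12}.
\end{equation}
For generic data, write $\Psi=(I+Y/\lambda+\cdots)\lambda^{-\theta_\infty J}$. Then $(2\theta_\infty-1)Y_{12}=\xi$. For a suitable $r$, the Schlesinger transformation \cite{JM}
$$
\Psi\mapsto R\Psi,\qquad R=\begin{pmatrix}\lambda+r&-Y_{12}\\1/Y_{12}&0\end{pmatrix},
$$
preserves $\rho$ and replaces $\theta_\infty$ by $\theta_\infty-1$. It changes $H_j$ by
$$
\tr(A_jR^{-1}R')|_{\lambda=a_j}=-(A_j)_{12}/Y_{12}=\partial_j\ln\xi.
$$
By [2], $\xi\,\partial_j\Theta_-=(\partial_j\xi+\xi H_j)\Theta_-$. By continuity, this holds for every solution with $A_\infty=\theta_\infty J\ne0$.

If $\rho$ is irreducible and $\theta_\infty\ne\frac12$, then $\xi\not\equiv0$ by (\ref{xi}). For regular $\rho$ and generic $b$, neither $\Theta$ nor $\Theta_-$ vanishes identically, by [3]. Hence
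\begin{equation}\label{ratio}
\Theta_-/\Theta={\rm const}\cdot\xi,\qquad{\rm const}\ne0.
\end{equation}
Now (\ref{xi}) gives the formula for $(A_j)_{12}$. Exchanging the two basis vectors gives the formula for $(A_j)_{21}$.

Finally, the vectors $((A_j)_{12})_j$ and $((A_j)_{21})_j$ are non-zero, so their symmetric product is non-zero. The traces $\tr A_iA_j$ therefore determine $c_+c_-$. Theorem \ref{T2} is proved. \hfill$\Box$

\section{The Sixth Painlev\'e Equation}\label{S6}

\subsection{Proof of Theorem \ref{T1}}

Take $a=(0,1,x)$. A pants decomposition is a single curve $\gamma$, and the non-empty multicurves are the $k\gamma$. So (\ref{Th}) becomes (\ref{Th4}) once the blocks are identified.

The determinant $D$ is invariant under affine changes of $\lambda$, which exchange the three cases of (\ref{blocks4}). Constant factors $(-1)^{\rm const}$ cancel in $B_\gamma B_\gamma^*$. So it is enough to treat a fixed circle $\gamma$ around $0$ and $x$, with $x$ small.

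Let $\theta$ be generic, and let $\sigma\in(0,\frac12)$ be irrational. As $x\to0$ with $\rho$ fixed, $\varphi^+$ does not change. Up to a constant diagonal factor, $\varphi^-(\lambda)=Y(\lambda/x)x^{-\sigma J}$, with $Y$ holomorphic and invertible at $\infty$. Hence $\varphi^-(\mu)^{-1}\varphi^-(\lambda)=I+O(x^{1-2\sigma})$. The kernel $N$ tends to one which is holomorphic inside $\gamma$, so $D\to1$ and $\tau_\sigma\sim x^{\sigma^2-\theta_0^2-\theta_x^2}$.

By \cite[Theorem B]{GL}, a generic tau function with exponent $\sigma$ has the form
$$
\sum_{\nu\in\Z}c_\nu\,{\cal F}(\theta_0,\theta_x,\theta_1;\sigma+\nu;x),
$$
with constants $c_\nu$. For $\tau_\sigma$, the asymptotics gives $c_0=1$. Comparing multipliers under $x\mapsto e^{2\pi i}x$, as in Lemma \ref{L6}, we get $B_P={\cal F}(\theta_0,\theta_x,\theta_1;\sigma;x)$. The identity extends analytically to all $\theta$ and all $2\sigma\notin\Z$. Since $B_P$ is holomorphic on ${\cal A}$, the assertions on continuation and convergence follow from Theorem \ref{T2}.

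Solvability is invariant under affine maps. So the exceptional sets in [3] meet the slice $a=(0,1,x)$ in discrete sets. We have
$$
A_{12}(\lambda)=\frac{\xi\,(\lambda-y)}{\lambda(\lambda-1)(\lambda-x)},
$$
so (\ref{xi}) reads $x(x-1)\,\partial_x\ln\xi=(2\theta_\infty-1)(y-x)$. Together with (\ref{ratio}), this is (\ref{y}).

For $\theta_\infty=\frac12$, approximate the initial values by others with $\theta_\infty\ne\frac12$. The series is holomorphic in $\theta$ and $\rho$ as independent variables, and it is even in $\theta_\infty$. Hence
$$
\frac{\ln\Theta|_{1-\theta_\infty}-\ln\Theta|_{\theta_\infty}}{2\theta_\infty-1}\longrightarrow-\partial_{\theta_\infty}\ln\Theta,
$$
which gives the last formula. \hfill$\Box$

\subsection{An Example}

Let all $\theta_i=\frac14$, and let $q=e^{i\pi T}$ be the elliptic nome of $x$. Zamolodchikov's formula (see \cite{GS}) reads
$$
{\cal F}=(16q)^{\sigma^2}[x(1-x)]^{-1/8}\vartheta_3(q)^{-1}.
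$$
The duplication formula for $G$ gives $K_\gamma={\rm const}\cdot16^{-2\sigma^2}$. So the integrals (\ref{Z4}) are Gaussian. Multicurves correspond to pairs $\pm(p,r)\in\Z^2$, and for $x'=x$ we get
$$
Z_{(p,r)}=\frac{\rm const}{|x(1-x)|^{1/4}\,|\vartheta_3(q)|^2\sqrt{\Im T}}\,\exp\Bigl(-\frac{\pi|p+rT|^2}{2\,\Im T}\Bigr).
$$
In this case (\ref{Th4}) is the classical lattice sum for a product of two Jacobi theta functions.

\section{Appendix: Proof of Lemma \ref{L4}}

First place the poles at $0,1,\infty$, and call the exponents $\theta_0,\theta_1,\theta_\infty$. By i), we may conjugate the system so that the residues are symmetric matrices. We can then write $A_e=\theta_eV_eJV_e^{-1}$ with $V_e\in SO_2(\C)$.

Let $\Phi=Y_0(\lambda)\lambda^{\theta_0J}$, with $Y_0(0)=V_0$, and put $O=V_1^{-1}V_0$. Each row of $V_1^{-1}\Phi$ satisfies a scalar equation with no singularities except $0,1,\infty$. Its exponents give, for $\epsilon,\epsilon'=\pm$,
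\begin{equation}\label{hyp}
(V_1^{-1}\Phi)_{\epsilon'\epsilon}=O_{\epsilon'\epsilon}\,\lambda^{\epsilon\theta_0}(1-\lambda)^{\epsilon'\theta_1}\,{}_2F_1(s+\theta_\infty,\,s-\theta_\infty;\,1+2\epsilon\theta_0;\,\lambda),
\end{equation}
where $s=\epsilon\theta_0+\epsilon'\theta_1$. By the Gauss summation formula, $\Phi=Y_1(\lambda)(1-\lambda)^{\theta_1J}C$, with $Y_1(1)=V_1$ and
$$
C_{\epsilon'\epsilon}=O_{\epsilon'\epsilon}\,\frac{\Gamma(1+2\epsilon\theta_0)\,\Gamma(1-2\epsilon'\theta_1)}{\prod_\pm\Gamma(1+\epsilon\theta_0-\epsilon'\theta_1\pm\theta_\infty)}.
$$

Define $\Phi^*=(\Phi(\bar\lambda)^T)^{-1}d_0^{-J}$, where $\Phi(\bar\lambda)$ is the same holomorphic function evaluated at $\bar\lambda$. It solves the system in $\bar\lambda$ with residues $-A_e$. It has the same monodromy as $\Phi$ if and only if
$$
h=\Phi(\Phi^*)^{-1}=\Phi(\lambda)\,d_0^J\,\Phi(\bar\lambda)^T
$$
is single-valued, that is, if and only if $Cd_0^JC^T$ is diagonal. Put $g(z)=\Gamma(1+z)/\Gamma(1-z)$. Since $O_{+-}O_{--}=-O_{++}O_{-+}$, the condition is
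\begin{equation}\label{d}
d_0^2=-\frac{C_{+-}C_{--}}{C_{++}C_{-+}}=g(2\theta_0)^{-2}\prod_{\pm,\pm}g(\theta_0\pm\theta_1\pm\theta_\infty).
\end{equation}

In each of the local coordinates $\zeta=\lambda$, $1-\lambda$, $1/\lambda$, we have
$$
h=Y_e(\zeta)\,d_e^J\,|\zeta|^{2\theta_eJ}\,Y_e(\bar\zeta)^T,\qquad Y_e(0)=V_e.
$$
Up to sign, $h$ is the only single-valued matrix of determinant $1$ with $\partial h=A(\lambda)h$ and $\bar\partial h=hA(\bar\lambda)$. The M\"obius maps which permute $0,1,\infty$ have real coefficients, and derivative $\pm1$ in these local coordinates. So $d_1^2$ and $d_\infty^2$ are given by (\ref{d}) with the indices permuted.

The local factor of $\Phi^*$ at $e$ has the value $V_ed_e^{-J}$. For fixed poles, $\omega(\Phi)=\sum_e\theta_e\tr(JV_e^{-1}\delta V_e)$. These terms cancel in $\varpi$, and we are left with $\varpi=\sum_e\theta_e\,\delta\ln d_e^2$. Using $g(-z)=1/g(z)$, we get
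$$
\varpi=\sum_{z=\theta_0\pm\theta_1\pm\theta_\infty}z\,\delta\ln g(z)-\sum_{z=2\theta_0,\,2\theta_1,\,2\theta_\infty}z\,\delta\ln g(z).
$$
The identity
$$
\frac{d}{dz}\ln G(1+z)=\frac12\ln2\pi-\frac12-z+z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}
$$
gives $z\,d\ln g(z)=d(\ln E(z)+z^2)$. The squares cancel between the two sums. This proves the lemma for the poles $0,1,\infty$.

In general, replace $\lambda$ by $(\lambda-c)/z$. This multiplies $Y_e$ on the right by $z^{-\theta_eJ}$ at the finite poles, and by $z^{\theta_\infty J}$ at $\infty$. By ii) and iii), $\omega(\Phi)$ gains the term $\delta[(\theta_\infty^2-\theta_0^2-\theta_1^2)\ln z]$. Likewise $\omega(\Phi^*)$ gains the same term with $\bar z$ in place of $z$. \hfill$\Box$

\end{document}
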